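\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\jj}{\mathbf j}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ppr}{\Pi_{\rm pr}}
\newcommand{\Pev}{\Pi_{\rm ev}}

\begin{document}

\title{\textbf{Outgoing multi-phase solutions for periodically driven non-integrable lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
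\maketitle

\begin{abstract}
\noindent We prove that a semi-infinite chain with an arbitrary analytic restoring force, driven periodically at its end, has time periodic solutions which converge exponentially in space to outgoing waves with any number of phases. This holds for \emph{every} small driver and for all driving frequencies outside a set of small measure. It solves the small divisor problem left open by Deift, Kriecherbauer and Venakides, who treated at most one phase, or the Toda force. No genericity or twist condition is assumed. We also prove that frequencies must be removed unless the force is affine or exponential. The proof combines a Nash-Moser iteration, a reducibility scheme for difference operators of infinite order, and the construction of a boundary layer.
\end{abstract}

\tableofcontents

\section{Introduction}

We study time periodic solutions of the semi-infinite lattice
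\begin{equation}\label{lattice}
\ddot x_n=F(x_{n-1}-x_n)-F(x_n-x_{n+1}),\qquad n\geq1,
\end{equation}
whose end particle has the prescribed motion
\begin{equation}\label{driver}
x_0(t)=\e\,h(\gamma t).
\end{equation}
The solutions will be close to the rest state $x_n=cn$. We assume that the force $F$ is real analytic near $-c$ and that $F'(-c)>0$. Rescaling time, we take $F'(-c)=1$. By a \emph{driver} we mean a real function
\[
h(\tau)=\sum_{j\neq0}h_je^{\ii j\tau},\qquad \sum_{j}|h_j|\leq1 .
\]
A uniform motion can be added to \eqref{driver} by a Galilean change of frame.

The linearized lattice has the dispersion relation $\omega=2\sin(\beta/2)$. Hence, if
\[
\gamma\in I_k:=\Big(\frac2{k+1},\frac2k\Big),
\]
exactly $k$ harmonics of the driver propagate. They generate the waves $e^{\ii(j\gamma t-n\beta^0_j)}$, where
\[
\beta_j^0(\gamma):=2\arcsin(j\gamma/2)\in(0,\pi),\qquad j=1,\dots,k.
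\]
These waves have positive group velocity, so they carry energy away from the driver. The higher harmonics decay exponentially in $n$. The question is whether this picture survives in the nonlinear lattice.

Let us recall what is known. The problem originates in the shock experiments of Holian-Straub \cite{HS}, in which the driver has constant velocity. For the Toda force these were explained by Venakides-Deift-Oba \cite{VDO}. Deift, Kriecherbauer and Venakides \cite{DKV0}, \cite{DKV} added a periodic component. For many forces they observed numerically that the lattice settles on a time periodic state which, away from the driver, is a wave with $k$ phases. They constructed such states for small drivers in two cases: for general forces when $k\leq1$, and for the Toda force and every $k$, by means of finite gap solutions. For general forces and $k\geq2$ they met a small divisor problem, which they left open (see the introduction of \cite{DKV0}).

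The closest later work is by Kriecherbauer \cite{K}. He overcame the small divisors on the doubly infinite lattice, and obtained uncountably many multi-phase waves for generic analytic forces. Such a family need not contain the wave selected by a given driver, whereas the matching argument of \cite{DKV} needs waves whose amplitudes can be varied freely. More recently, Garrido-Komorowski-Lebowitz-Olla \cite{GKLO} studied forced anharmonic chains with boundary dissipation, in the non-resonant regime where the response is exponentially localized. To our knowledge, the driven problem \eqref{lattice}-\eqref{driver} with a prescribed driver and $k\geq2$ has not been solved for non-integrable forces.

\subsection{Main results}

Let $\jj:=(1,2,\dots,k)$ and $\T:=\R/2\pi\Z$. We denote by $X_\ell$, $\ell\in\Z^k$, the Fourier coefficients of a function $X$ on $\T^k$, and we set
\[
X^0(\theta):=\sum_{j=1}^k\big(h_je^{\ii\theta_j}+\overline{h_j}\,e^{-\ii\theta_j}\big).
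\]

\begin{definition}\label{defout}
Let $\gamma\in I_k$. A \emph{$k$-phase wave} is a pair $(X,\beta)$, with $\beta\in\R^k$, $X\colon\T^k\to\R$ and $\sum|X_\ell|<\infty$, such that
\[
x_n(t)=cn+X(\vartheta+\gamma t\,\jj-n\beta)
\]
solves the equation in \eqref{lattice} for all $n\in\Z$ and all $\vartheta\in\T^k$. A $2\pi/\gamma$-periodic solution of \eqref{lattice}-\eqref{driver} is \emph{outgoing} if there is a $k$-phase wave such that
\[
\lim_{n\to\infty}\ \sup_t|x_n(t)-cn-X(\gamma t\,\jj-n\beta)|=0
\]
and
\begin{equation}\label{outgoing}
|\beta-\beta^0(\gamma)|\leq\e^{2/3},\qquad\sum_\ell|X_\ell-\e X^0_\ell|\leq\e^{5/3}.
\end{equation}
\end{definition}

Thus \eqref{outgoing} is a radiation condition: at leading order the wave is the one emitted in the linear lattice.

\begin{theorem}\label{main}
Let $k\geq2$ and let $J\subset I_k$ be a compact interval. There are positive constants $\e_0,\mathtt b,\sigma,C$, depending only on $F,c,J$, with the following property. For every driver $h$ and every $\e\in(0,\e_0]$ there is a compact set $\mathcal C_\e(h)\subseteq J$ with
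\begin{equation}\label{measure}
|J\setminus\mathcal C_\e(h)|\leq C\e^{\mathtt b}
\end{equation}
such that, for all $\gamma\in\mathcal C_\e(h)$, the problem \eqref{lattice}-\eqref{driver} has an outgoing solution. The wave is analytic, and
\begin{equation}\label{bounds}
\sum_\ell e^{|\ell|/4}|X_\ell-\e X^0_\ell|\leq C\e^{7/4},\qquad
\sup_t|x_n(t)-cn-X(\gamma t\,\jj-n\beta)|\leq C\e\,e^{-\sigma n}.
\end{equation}
\end{theorem}

One can also fix the frequency and vary the amplitude.

\begin{corollary}\label{density}
Let $h$ be a driver. For almost every $\gamma\in(0,1)$, an outgoing solution exists for all $\e>0$ in a set of density one at $\e=0$.
\end{corollary}

Our second theorem shows that the exceptional set is not an artefact of the proof. We call $\gamma_*\in I_k$ \emph{resonant of type $(p,q)$} if $p,q$ are integers with $q/2<p<q\leq k$ and
\begin{equation}\label{resonance}
2\beta^0_p(\gamma_*)+\beta^0_{2p-q}(\gamma_*)=\beta^0_q(\gamma_*).
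\end{equation}
There are resonant frequencies in $I_5$, and in $I_k$ for all large $k$ (Lemma \ref{exist}).

\begin{theorem}\label{obstruction}
Assume that $F'F'''\neq(F'')^2$ at $-c$. Let $\gamma_*$ be resonant of type $(p,q)$ and let $h$ be a driver with $h_ph_q\neq0$. If $\e$ is small enough and $|\gamma-\gamma_*|\leq\e^2$, then \eqref{lattice}-\eqref{driver} has no outgoing solution.
\end{theorem}

The identity $F'F'''=(F'')^2$ holds on an interval exactly when $F''/F'$ is constant there. We deduce a characterization of the harmonic and Toda lattices.

\begin{corollary}
Let $F$ be analytic with $F'>0$ on an open interval $I$. Suppose that for all $-c\in I$, all drivers and all $\gamma\in I_5$ (after the normalization of time), outgoing solutions exist for arbitrarily small $\e$. Then $F$ is affine, or $F(x)=A+Be^{\alpha x}$.
\end{corollary}

We add some comments on these statements.
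\begin{itemize}
\item Theorem \ref{main} puts no condition on the nonlinear part of $F$. It covers, for instance, all Fermi-Pasta-Ulam forces, and the Morse and Lennard-Jones forces at any spacing where $F'>0$.
\item No lower bound on $h_1,\dots,h_k$ is required. For $h(\tau)=\sin\tau$ all the phases but the first are generated by the nonlinearity. Action-angle variables are singular in this case, and we avoid them.
\item Under the hypotheses of Theorem \ref{obstruction}, with $\gamma_*$ in the interior of $J$, the left hand side of \eqref{measure} is at least $2\e^2$. So a power of $\e$ is the right kind of bound. We do not optimize $\mathtt b$.
\item These are existence results. We do not prove that solutions of the initial value problem converge to the periodic ones.
\end{itemize}

The proof has the following steps.

\medskip
\noindent\textbf{The equation for the wave.} In Section \ref{secfun} we take the force in the springs as the unknown. We treat the complex amplitudes, the mean force, the wave numbers and $\gamma$ as independent parameters. We add a finite dimensional counterterm, as in Moser \cite{M} and in the Lyapunov-Schmidt scheme of Craig-Wayne \cite{CW}.

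\medskip
\noindent\textbf{The linearized operator.} We invert it by conjugation to constant coefficients, as is done for KdV type equations by Baldi-Berti-Montalto \cite{BBM} and Giuliani \cite{G}. Here the evolution variable is $n$, and the evolution is ill posed. In Section \ref{seclin} we eliminate the evanescent harmonics. What remains is a difference operator of infinite order acting on $\C^{4k}$-valued functions. In Section \ref{secred} a division with remainder brings its homological equation back to that of a matrix cocycle. In Section \ref{secNM} we alternate Newton steps and reduction steps, as in Jorba-Sim\'o \cite{JS}.

\medskip
\noindent\textbf{Matching with the driver.} Using cut-offs in the spirit of \cite{EFK}, we define the wave and the counterterm for all parameters, smoothly up to vanishing amplitudes. They solve the equation only at non-resonant parameters. In Section \ref{secmatch} we match this smooth family with the driver through a boundary layer, following the idea of \cite{DKV}. This selects a curve of parameters indexed by $\gamma$.

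\medskip
\noindent\textbf{Measure estimates and resonances.} In Section \ref{secmeas} we show that most points of this curve are non-resonant. We use the non-degeneracy of $\gamma\mapsto\beta^0(\gamma)$ in the sense of R\"ussmann \cite{R}. The Floquet multipliers may be multiple and non-smooth, so we work with determinants. Theorem \ref{obstruction} is proved in Section \ref{secres}.

\section{Preliminaries}

In Sections 2 to \ref{secmeas} we fix $k$, $J$ and an open interval $J'\supset J$ with closure in $I_k$. Constants $C$ depend only on $F,c,J$, and $\e$ is small. For $\ell\in\Z^k$ we set $|\ell|:=\sum|\ell_j|$ and $\langle\ell\rangle:=1+|\ell|$. We denote by $[u]$ the average of $u$ on $\T^k$ and by $e_1,\dots,e_k$ the canonical basis. We let $\K:=\{\pm1,\dots,\pm k\}$, with the conventions
\[
e_{-j}=-e_j,\qquad\theta_{-j}=-\theta_j,\qquad\beta_{-j}=-\beta_j,\qquad\beta^0_{-j}=-\beta^0_j,\qquad a_{-j}=\overline{a_j}.
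\]

\subsection{The linear lattice}

For $j\in\K$ we have $2-\gamma^2j^2=2\cos\beta_j^0$. For $|j|>k$ let $\mu_j\in(-1,0)$ solve $\mu_j+\mu_j^{-1}=2-\gamma^2j^2$. The kernel
\[
G_n(j):=\frac{1-\mu_j}{1+\mu_j}\,\mu_j^{|n|}
\]
satisfies
\begin{equation}\label{green}
G_{n+1}+G_{n-1}-(2-\gamma^2j^2)G_n=\gamma^2j^2\delta_{n,0}.
\end{equation}
We fix $\sigma>0$ such that $|\mu_j|\leq e^{-3\sigma}$ for $\gamma\in J'$, $|j|>k$. Each derivative of $\mu_j$ is bounded uniformly in $j$. Hence
\begin{equation}\label{greendecay}
|\partial_\gamma^iG_n(j)|+|\partial^i_\gamma\mu_j^{|n|}|\leq C_i\,e^{-2\sigma|n|}.
\end{equation}

\begin{lemma}\label{nondeg}
There is $r_0\geq1$ such that no function $v_0+\sum_{j=1}^kv_j\beta_j^0$, with $v\in\R^{k+1}\setminus\{0\}$, has a zero of order greater than $r_0$ in $J$.
\end{lemma}

\begin{proof}
A combination with a zero of infinite order vanishes on $(-2/k,2/k)$. All the odd Taylor coefficients of $\arcsin$ are positive, so $v_0=0$ and $\sum_jv_jj^{2i+1}=0$ for all $i\geq0$. Thus $v=0$. Now consider the set of pairs $(v,\gamma)$, with $|v|=1$ and $\gamma\in J$, for which the order of the zero exceeds $i$. These sets are compact, decrease with $i$, and have empty intersection. So one of them is empty.
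\end{proof}

We fix once and for all
\begin{equation}\label{constants}
Q:=(4k+1)^2,\qquad r:=Qr_0+2,\qquad\eta:=(k+2)Q^2r_0 .
\end{equation}
We shall use the following classical estimate, see \cite[Theorem 17.1]{R}. The complex valued case reduces to the real one by subdividing the interval and taking real or imaginary parts.

\begin{lemma}\label{sublevel}
Let $I$ be a compact interval and $R\geq1$. Let $\varphi\colon I\to\C$ satisfy $\|\varphi\|_{C^{R+1}}\leq A$ and $\max_{0\leq i\leq R}|\varphi^{(i)}|\geq1/A$ at every point. Then $|\{|\varphi|\leq t\}|\leq C(A,R,I)\,t^{1/R}$ for all $t>0$.
\end{lemma}

\subsection{Functional setting}

\textbf{Parameters.} Let $\Xi$ be the set of $\xi=(a,P,\beta,\gamma)\in\C^k\times\R\times\R^k\times J'$ such that
\[
|a_j|<2,\qquad|P|<1,\qquad|\beta-\beta^0(\gamma)|<\delta_* .
\]
Here $\delta_*>0$ is so small that $\beta_1,\dots,\beta_k$ stay in a compact subset of $(0,\pi)$. Derivatives $\partial_\xi^\alpha$ are taken in real coordinates.

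\medskip
\noindent\textbf{Functions.} For an open set $\cO\subseteq\Xi$, $s\in[0,1]$ and a function $u(\theta,\xi)$ with $C^r$ Fourier coefficients, we set
\[
\|u\|_s:=\sum_{|\alpha|\leq r}\sum_{\ell\in\Z^k}\langle\ell\rangle^{r-|\alpha|}e^{s|\ell|}\sup_{\cO}|\partial^\alpha_\xi u_\ell| .
\]
Unless we say otherwise, $\cO=\Xi$. If $u$ does not depend on $\theta$ we call it \emph{constant} and omit $s$. Let $u^{>K}$ be the part of $u$ with $|\ell|>K$. Then
\begin{equation}\label{tail}
\|u^{>K}\|_{s'}\leq e^{-K(s-s')}\|u\|_s,\qquad s'\leq s .
\end{equation}
We set $D:=\jj\cdot\partial_\theta$ and $(\cS u)(\theta):=u(\theta+\beta)$. We denote by $\Pi_0$, $\Ppr$, $\Pev$ the projectors on the modes with $\jj\cdot\ell=0$, $\jj\cdot\ell\in\K$, $|\jj\cdot\ell|>k$ respectively, and we put $\Pi:=\Ppr+\Pev$.

\medskip
\noindent\textbf{Symbols.} A \emph{symbol} is a formal sum
\[
B=\sum_{\ell\in\Z^k,\,n\in\Z}e^{\ii\ell\cdot\theta}B_{\ell,n}(\xi,-\ii D)\,\cS^n,
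\]
where $B_{\ell,n}(\cdot,j)\in C^r$ for $j\in\Z$, with finite norm
\[
|B|_s:=\sum_{|\alpha|\leq r}\sum_{\ell,n}\big(\langle\ell\rangle\langle n\rangle\big)^{r-|\alpha|}e^{s|\ell|+\sigma|n|}\sup_{\xi\in\cO,\,j\in\Z}|\partial^\alpha_\xi B_{\ell,n}(\xi,j)| .
\]
Symbols act on functions and are multiplied as operators. The product of the terms of indices $(\ell,n)$ and $(\ell',n')$ has index $(\ell+\ell',n+n')$ and coefficient
\begin{equation}\label{product}
e^{\ii n\ell'\cdot\beta}\,B_{\ell,n}(j+\jj\cdot\ell')\,B'_{\ell',n'}(j).
\end{equation}
Multiplication by $u$ is a symbol with $|u|_s=\|u\|_s$.

\begin{lemma}\label{algebra}
We have $|BB'|_s\leq C|B|_s|B'|_s$ and $\|Bu\|_s\leq C|B|_s\|u\|_s$, with $C$ independent of $s$ and $\cO$.
\end{lemma}

\begin{proof}
Let $w:=\langle\ell\rangle\langle n\rangle$ and $w':=\langle\ell'\rangle\langle n'\rangle$. Both $|n||\ell'|$ and $\langle\ell+\ell'\rangle\langle n+n'\rangle$ are at most $ww'$. Apply $\partial^\alpha_\xi$ to \eqref{product}, with $\alpha_1$ derivatives on $B$ and $\alpha_2$ on $B'$. The total polynomial weight is at most
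\[
(ww')^{r-|\alpha_1|-|\alpha_2|}\leq w^{r-|\alpha_1|}(w')^{r-|\alpha_2|}.
\]
The exponential weights are submultiplicative. The second bound follows by applying the product of $B$ and $u$ to the function $1$.
\end{proof}

In particular we can use power series and Neumann series in these norms.

\medskip
\noindent\textbf{Reduced objects.} Let $\Gamma:=\{m\in\Z^k:\jj\cdot m=0\}$. A function is \emph{reduced} if its Fourier support lies in $\Gamma$. A \emph{reduced symbol} is a symbol $\sum_nB_n(\theta)\cS^n$ with reduced, possibly matrix valued, coefficients. The map
\[
\cR v:=\sum_{j\in\K}v_j\,e^{\ii\theta_j}
\]
is an isomorphism from reduced $\C^{\K}$-valued functions onto the range of $\Ppr$. If $B$ is a symbol, then $\cR^{-1}\Ppr B\cR$ is the reduced symbol with $(j,j')$ entry
\[
\sum_n\ \sum_{\jj\cdot\ell=j-j'}e^{\ii(\ell+e_{j'}-e_j)\cdot\theta}\,e^{\ii n\beta_{j'}}B_{\ell,n}(j')\,\cS^n ,
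\]
and its norm is at most $C|B|_s$.

\medskip
\noindent\textbf{Covariance.} For $\vartheta\in\T^k$ let $T_\vartheta$ be the substitution $\theta\mapsto\theta-\vartheta$, $a_j\mapsto e^{\ii\vartheta_j}a_j$. A scalar function or symbol is \emph{covariant} if it is invariant under all $T_\vartheta$. A reduced vector $v$, or a reduced matrix symbol $B$, is covariant if
\[
T_\vartheta v_j=e^{\ii\vartheta_j}v_j,\qquad T_\vartheta B_{jj'}=e^{\ii(\vartheta_j-\vartheta_{j'})}B_{jj'} .
\]
We index $\C^{4k}$ by the pairs $(j,\pm)$, $j\in\K$, and use the same rule, ignoring the sign $\pm$. Covariance is preserved by products, inverses, averages, Fourier truncations, $\cS$ and $\cR^{\pm1}$. The spectrum of a constant covariant matrix does not change when the $a_j$ are rotated. All the sets $\cO$ below are invariant under these rotations.

\section{The nonlinear functional setting}\label{secfun}

Let $f(x):=F(x-c)-F(-c)$, and let $g(x)=x+g_2x^2+g_3x^3+\dots$ be its local inverse. Put
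\[
N(V):=\e^{-1}g(\e V)-V=\e g_2V^2+\e^2g_3V^3+\dots
\]
We write $x_n(t)=cn+\e y_n(\gamma t)$ and $V_n:=\e^{-1}f(\e(y_{n-1}-y_n))$. Then \eqref{lattice}-\eqref{driver} becomes
\begin{equation}\label{system}
\gamma^2y_n''=V_n-V_{n+1},\qquad y_{n-1}-y_n=V_n+N(V_n)\quad(n\geq1),\qquad y_0=h .
\end{equation}
For a wave $y_n=Y(\vartheta+\tau\jj-n\beta)$, $V_n=V(\vartheta+\tau\jj-n\beta)$, the equations are
\begin{equation}\label{wave}
\gamma^2D^2Y=(1-\cS^{-1})V,\qquad(\cS-1)Y=V+N(V).
\end{equation}
Eliminating $Y$ we find
\begin{equation}\label{modes}
d_\ell V_\ell+N(V)_\ell=0,\qquad d_\ell:=1-\frac{4\sin^2(\ell\cdot\beta/2)}{\gamma^2(\jj\cdot\ell)^2},\qquad\ell\notin\Gamma .
\end{equation}
The numbers $d_\ell$ with $\jj\cdot\ell\in\K$ are the small divisors. On the modes in $\Gamma$, the first equation in \eqref{wave} holds if $\Pi_0V$ is constant.

Let $\mathcal D:=\big(1-(\gamma D)^{-2}(\cS-2+\cS^{-1})\big)\Pi$. This symbol acts as $d_\ell$ on the modes $\ell\notin\Gamma$. We look for zeros of
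\[
\mathcal F(V,\lambda):=\mathcal DV+\Pi N(V)-\cR\lambda ,
\]
where the counterterm $\lambda\in\C^\K$ is constant. The pair $(V,\lambda)$ is \emph{admissible} if $V$ and $\cR\lambda$ are real and covariant, and
\[
\Pi_0V=P,\qquad V_{e_j}=a_j\quad(j\in\K).
\]
The admissible pair
\[
V^0:=P+\cR a,\qquad\lambda^0_j:=d_{e_j}a_j
\]
satisfies $\|\mathcal F(V^0,\lambda^0)\|_1\leq C\e$.

Let $\Lambda$ be the diagonal unitary $4k\times4k$ matrix with entries
\[
\Lambda_j^\pm:=e^{\ii(\pm\beta_j^0-\beta_j)},\qquad j\in\K .
\]
Given a $4k\times4k$ matrix $M$, we set $\widehat M:=M\oplus1$ and
\begin{equation}\label{Delta}
\Delta_m(M):=\det\big(\phi\mapsto e^{\ii m\cdot\beta}\phi\widehat M-\widehat M\phi\big)=\prod_{\zeta,\zeta'}\big(e^{\ii m\cdot\beta}\zeta'-\zeta\big).
\end{equation}
The determinant is taken on the $Q$-dimensional space of $(4k+1)\times(4k+1)$ matrices, and $\zeta,\zeta'$ run over the eigenvalues of $\widehat M$ with multiplicity. Thus $\Delta_m$ is a polynomial in $e^{\ii m\cdot\beta}$ and the entries of $M$.

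\begin{theorem}[Nash-Moser]\label{NM}
There is $\mathtt b_0\in(0,1/4]$ such that the following holds for small $\e$, with $\kappa:=\e^{\mathtt b_0}$. There are an admissible pair $(V,\lambda)$ and a constant matrix $M$, defined on the whole of $\Xi$, such that
\begin{equation}\label{close}
\|V-V^0\|_{1/2}+\|\lambda-\lambda^0\|+\|M-\Lambda\|\leq\e^{3/4}.
\end{equation}
Moreover $\mathcal F(V,\lambda)=0$ at every point of
\[
\Xi_\infty:=\big\{\xi\in\Xi:\ |\Delta_m(M)|\geq3\kappa\langle m\rangle^{-\eta}\ \text{ for all }m\in\Gamma\setminus\{0\}\big\}.
\]
\end{theorem}

Theorem \ref{NM} is proved in Sections \ref{seclin}-\ref{secNM}.

\section{The linearized operator}\label{seclin}

In this section $V$ is covariant and $\|V-V^0\|_s\leq1$. We reduce the operator
\[
\mathcal L:=\mathcal D+\Pi A,\qquad A:=N'(V),\qquad\|A\|_s\leq C\e,
\]
to an operator on reduced $\C^{4k}$-valued functions.

\subsection{Elimination of the evanescent harmonics}

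By \eqref{green} and \eqref{greendecay}, $\mathcal G:=\sum_nG_n(-\ii D)\cS^n\Pev$ is a symbol and $\mathcal D\mathcal G=\Pev$. The symbol $\mathcal H:=(1+\mathcal GA)^{-1}$ is defined by a Neumann series. Given $E=\Pi E$ and a reduced vector $u$, let
\begin{equation}\label{defv}
v:=\mathcal H(\cR u+\mathcal GE).
\end{equation}
Then $v=\cR u+\mathcal G(E-Av)$. Hence $\Pi_0v=0$, $\Ppr v=\cR u$ and $\Pev(\mathcal Lv-E)=0$. Computing the remaining component we get
\begin{equation}\label{schur}
\mathcal Lv-E=\cR\big((\mathsf d+\mathcal K)u-E^\flat\big),
\end{equation}
where
\[
\mathcal K:=\cR^{-1}\Ppr A\mathcal H\cR,\qquad E^\flat:=\cR^{-1}\Ppr(1-A\mathcal H\mathcal G)E,
\]
and $\mathsf d$ is diagonal with entries
\[
\mathsf d_j=\frac{e^{\ii\beta_j}\cS-2\cos\beta_j^0+e^{-\ii\beta_j}\cS^{-1}}{\gamma^2j^2}
=\frac{e^{\ii\beta_j}}{\gamma^2j^2}\,\cS^{-1}(\cS-\Lambda_j^+)(\cS-\Lambda_j^-).
\]

\subsection{A first order principal part}

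Define the covariant reduced symbols $\Sigma,\iota,\varpi$ by
\begin{gather*}
(\Sigma z)_j:=z_j^++z_j^-,\qquad(\iota u)_j^\pm:=\pm\frac{\gamma^2j^2}{2\ii\sin\beta_j^0}\,\Lambda_j^\pm u_j,\\
(\varpi z)_j:=\frac{e^{\ii\beta_j}}{\gamma^2j^2}\Big((1-\Lambda_j^-\cS^{-1})z_j^++(1-\Lambda_j^+\cS^{-1})z_j^-\Big).
\end{gather*}
The factorization of $\mathsf d_j$ and the identity $e^{\ii\beta_j}(\Lambda_j^+-\Lambda_j^-)=2\ii\sin\beta^0_j$ give
\begin{equation}\label{identities}
\mathsf d\,\Sigma=\varpi(\cS-\Lambda),\qquad\varpi\iota=1 .
\end{equation}
We set
\[
\mathcal A(V):=\cS-\Lambda+\iota\mathcal K\Sigma .
\]
Take $u=\Sigma z$ in \eqref{defv}. By \eqref{schur} and \eqref{identities}, for every constant vector $\hat\lambda$,
\begin{equation}\label{reduction}
\mathcal Lv-\cR\hat\lambda-E=\cR\varpi\big(\mathcal A(V)z-\iota(\hat\lambda+E^\flat)\big).
\end{equation}
Finally, Lemma \ref{algebra} gives $\|E^\flat\|_s\leq C\|E\|_s$ and, for $V,\widetilde V$ as above,
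\begin{equation}\label{lipA}
|\mathcal A(V)-(\cS-\Lambda)|_s\leq C\e,\qquad|\mathcal A(V)-\mathcal A(\widetilde V)|_s\leq C\|V-\widetilde V\|_s .
\end{equation}

\section{Approximate inverse and reduction to constant coefficients}\label{secred}

Let $1/2\leq s'<s\leq1$, $K\geq1$ and $\kappa=\e^{\mathtt b_0}$, with $0<\mathtt b_0\leq1/(2r+2)$. In this section we make the following hypothesis.

\begin{itemize}
\item \textbf{Assumption.} We are given a real function $V$, a reduced matrix function $\Phi$, a reduced symbol $\Psi$ and a constant matrix $M$. They are covariant and
\begin{equation}\label{assumption}
\|V-V^0\|_s+\|\Phi-1\|_s+|\Psi-1|_s+\|M-\Lambda\|\leq\e^{3/4}.
\end{equation}
On the open set $\cO$ we have $|\Delta_m(M)|\geq\kappa\langle m\rangle^{-\eta}$ for $m\in\Gamma$, $0<|m|\leq K$.
\end{itemize}

The \emph{remainder} of $(V,\Phi,\Psi,M)$ is the reduced symbol
\[
\cE:=\Psi\mathcal A(V)\Phi-(\cS-M).
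\]
Note that $|\cE|_s\leq1$ by \eqref{lipA} and \eqref{assumption}. In the rest of the section all norms are taken on $\cO$. We write $L$ for a quantity $C(K/\kappa)^C$, where $C$ may grow from line to line but does not depend on $\mathtt b_0,\e,K,s,s',\cO$.

The operator in \eqref{Delta} is block diagonal. Two of its blocks are $z\mapsto(e^{\ii m\cdot\beta}-M)z$ on vectors and $\phi\mapsto e^{\ii m\cdot\beta}\phi M-M\phi$ on matrices. By Cramer's rule, for $0<|m|\leq K$ the inverses of these blocks have $C^r$ norm at most
\begin{equation}\label{cramer}
C\kappa^{-r-1}\langle m\rangle^C .
\end{equation}

\subsection{Approximate inverse}

\begin{lemma}\label{inverse}
Let $E=\Pi E$ be real and covariant. There are a function $v$ and a constant vector $\hat\lambda$, defined on $\cO$, such that $v$ and $\cR\hat\lambda$ are real and covariant, $\Pi_0v=0$, $v_{e_j}=0$ for $j\in\K$, and
\[
\|v\|_s+\|\hat\lambda\|\leq L\|E\|_s,\qquad
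\|\mathcal Lv-\cR\hat\lambda-E\|_{s'}\leq L\big(|\cE|_s+e^{-K(s-s')}\big)\|E\|_s .
\]
\end{lemma}

\begin{proof}
For a reduced vector $w$ let
\[
\mathcal Tw:=\sum_{m\in\Gamma,\ 0<|m|\leq K}(e^{\ii m\cdot\beta}-M)^{-1}w_m\,e^{\ii m\cdot\theta}.
\]
Then $(\cS-M)\mathcal Tw=w-[w]-w^{>K}$. By \eqref{cramer},
\begin{equation}\label{T}
\|\mathcal Tw\|_s\leq L\|w\|_s,\qquad\|\mathcal Tw\|_0\leq C\kappa^{-r-1}\|w\|_{1/2}.
\end{equation}
The second bound does not depend on $K$.

For constant vectors $z_0,\hat\lambda$ put
\[
w:=\Psi\iota(\hat\lambda+E^\flat),\qquad z:=\Phi(z_0+\mathcal Tw).
\]
By the definition of $\cE$,
\begin{equation}\label{defect}
\Psi\big(\mathcal A(V)z-\iota(\hat\lambda+E^\flat)\big)=(1-M)z_0-[w]-w^{>K}+\cE(z_0+\mathcal Tw).
\end{equation}
We determine $(z_0,\hat\lambda)\in\C^{4k}\times\C^{2k}$ from the square linear system
\begin{equation}\label{finite}
(1-M)z_0-[w]=0,\qquad[\Sigma z]=0 .
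\end{equation}
Since $\mathcal T$ vanishes on constants, $\mathcal T\Psi\iota\hat\lambda=\mathcal T(\Psi-1)\iota\hat\lambda$. By \eqref{assumption} and the second bound in \eqref{T}, the matrix of \eqref{finite} is therefore within $C\kappa^{-r-1}\e^{3/4}\leq C\e^{1/4}$, in $C^r$ norm, of the map
\begin{equation}\label{model}
(z_0,\hat\lambda)\mapsto\big((1-\Lambda)z_0-\iota\hat\lambda,\ \Sigma z_0\big).
\end{equation}

We claim that \eqref{model} is invertible on the closure of $\Xi$. Let $(z_0,\hat\lambda)$ be in its kernel. Applying $\varpi$ to the first component and using \eqref{identities}, we get $\hat\lambda=\mathsf d\Sigma z_0=0$. Since $0<|\beta_j+\beta_j^0|<2\pi$, we have $\Lambda_j^-\neq1$, so $z_0^-=0$. Then $\Sigma z_0=0$ gives $z_0^+=0$.

Hence \eqref{finite} has a unique solution, and $\|z_0\|+\|\hat\lambda\|\leq L\|E\|_s$. By uniqueness it is covariant. Define $v$ by \eqref{defv} with $u=\Sigma z$. Then $v_{e_j}=[\Sigma z]_j=0$. The estimates follow from \eqref{reduction}, \eqref{defect}, \eqref{T}, \eqref{tail} and $|\Psi^{-1}|_s\leq C$. Finally, $\mathcal L$ and $E$ are real, so we may replace $v$ and $\cR\hat\lambda$ by their real parts.
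\end{proof}

\subsection{The reduction step}

The remainder contains all the powers of $\cS$. We first divide it by $\cS-M$.

\begin{lemma}[Division]\label{division}
There are a covariant reduced symbol $\mathcal Q$ and a covariant reduced matrix function $B$ such that
\[
\cE=\mathcal Q(\cS-M)+B,\qquad|\mathcal Q|_s+\|B\|_s\leq C|\cE|_s .
\]
\end{lemma}

\begin{proof}
The matrix $M$ is close to a unitary one, so $M^{\pm1}$ have operator norm at most $e^{\sigma/4}$. By the Leibniz rule, $\|M^n\|\leq Ce^{\sigma|n|/2}$ for $n\in\Z$. Since $M$ commutes with $\cS$, we have $\cS^n=Q_n(\cS-M)+M^n$, where
\[
Q_n:=\sum_{0\leq i<n}M^{n-1-i}\cS^i\quad(n\geq0),\qquad Q_n:=-\sum_{n\leq i<0}M^{n-1-i}\cS^i\quad(n<0).
\]
Write $\cE=\sum_nE_n\cS^n$ and set $\mathcal Q:=\sum_nE_nQ_n$, $B:=\sum_nE_nM^n$. In $Q_n$ we have $|i|\leq|n|$, so the polynomial weights do not increase. Moreover
\[
\sum_ie^{\sigma|i|}\|M^{n-1-i}\|\leq C\sum_ie^{\sigma|i|+\sigma(|n|-|i|)/2}\leq Ce^{\sigma|n|}.
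\]
This gives the estimate, with no loss in $\sigma$.
\end{proof}

\begin{lemma}\label{step}
There are a reduced matrix function $\phi$, a reduced symbol $\psi$ and a constant matrix $M'$, covariant and defined on $\cO$, such that
\[
\|\phi\|_s+|\psi|_s+\|M'\|\leq L|\cE|_s
\]
and the remainder $\cE_+$ of $\big(V,\ \Phi(1+\phi),\ (1+\psi)\Psi,\ M+M'\big)$ satisfies
\[
|\cE_+|_{s'}\leq L\big(|\cE|_s+e^{-K(s-s')}\big)|\cE|_s .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q,B$ be as in Lemma \ref{division}, and write $\phi^+(\theta):=\phi(\theta+\beta)$. By \eqref{cramer}, the homological equation
\[
\phi^+M-M\phi=-(B-[B]-B^{>K})
\]
has a unique reduced solution with modes $0<|m|\leq K$, and $\|\phi\|_s\leq L|\cE|_s$. It is covariant by uniqueness. Put $\psi:=-\mathcal Q-\phi^+$ and $M':=-[B]$. As symbols,
\[
(\cS-M)\phi=\phi^+(\cS-M)+\phi^+M-M\phi .
\]
Therefore $\cE+\psi(\cS-M)+(\cS-M)\phi=[B]+B^{>K}$, and
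\[
\cE_+=B^{>K}+\psi\cE+\cE\phi+\psi(\cS-M+\cE)\phi .
\]
We conclude by \eqref{tail} and Lemma \ref{algebra}.
\end{proof}

\section{The Nash-Moser iteration}\label{secNM}

We now prove Theorem \ref{NM}. For $\nu\geq0$ set
\[
s_\nu:=\tfrac12+2^{-\nu-1},\qquad\delta_\nu:=\e^{\frac78(3/2)^\nu},\qquad K_\nu:=4^{\nu+1}\log(1/\e),\qquad t_\nu:=2-2^{-\nu}.
\]
Then $e^{-K_\nu(s_\nu-s_{\nu+1})}=\e^{2^\nu}\leq\delta_\nu$. We write $L_\nu$ for a quantity $C(K_\nu/\kappa)^C$. The constant $C$ is increased finitely many times below, independently of $\nu$ and $\mathtt b_0$. We choose first $\mathtt b_0$ and then $\e$ so small that, for its final value,
\begin{equation}\label{loss}
L_\nu\leq\delta_\nu^{-1/10}\qquad\text{for all }\nu\geq0 .
\end{equation}

We shall construct on $\Xi$ covariant $(V_\nu,\lambda_\nu,\Phi_\nu,\Psi_\nu,M_\nu)$, with $(V_\nu,\lambda_\nu)$ admissible, starting from $(V^0,\lambda^0,1,1,\Lambda)$. In this section the subscript $\nu$ counts the steps. Let $\cE_\nu$ be the corresponding remainder, and define the open sets
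\[
\Omega_\nu(t):=\big\{\xi\in\Xi:\ |\Delta_m(M_\nu)|>t\kappa\langle m\rangle^{-\eta}\text{ for }m\in\Gamma,\ 0<|m|\leq K_\nu\big\},\qquad\cO_\nu:=\Omega_\nu(t_\nu).
\]
We prove the following statements by induction.
\begin{itemize}
\item[$(\mathcal P1)_\nu$] For $i<\nu$, each of the five objects changes by at most $\delta_i^{9/10}$ from step $i$ to step $i+1$, in the norm of index $s_i$ on $\Xi$.
\item[$(\mathcal P2)_\nu$] On $\cO_\nu$ we have $\|\mathcal F(V_\nu,\lambda_\nu)\|_{s_\nu}\leq\delta_\nu$ and $|\cE_\nu|_{s_\nu}\leq\delta_\nu$.
\end{itemize}
For $\nu=0$ they follow from $\|\mathcal F(V^0,\lambda^0)\|_1\leq C\e$ and \eqref{lipA}. Since $\sum_i\delta_i^{9/10}\leq2\e^{63/80}=o(\e^{3/4})$, increments bounded as in $(\mathcal P1)$ always preserve \eqref{assumption}.

\medskip
\noindent\textbf{The cut-off.} Fix a smooth $\chi\colon\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
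\[
\chi_\nu:=\prod_{m\in\Gamma,\ 0<|m|\leq K_\nu}\chi\Big(2^{\nu+3}\big(\kappa^{-1}\langle m\rangle^\eta|\Delta_m(M_\nu)|-t_\nu\big)\Big).
\]
This function is invariant under rotations of the $a_j$. Its support in $\Xi$ lies in $\cO_\nu$, and $\chi_\nu=1$ on $\Omega_\nu(t_\nu+2^{-\nu-2})$. A derivative of order at most $r$ falls on at most $r$ of the $O(K_\nu^k)$ factors, so $\|\chi_\nu\|\leq L_\nu$. Thus multiplication by $\chi_\nu$ turns an object defined on $\cO_\nu$ into one defined on $\Xi$, at the cost of a factor $L_\nu$.

\medskip
\noindent\textbf{Proof of $(\mathcal P1)_{\nu+1}$.} Apply Lemma \ref{inverse} on $\cO_\nu$, with $(s,s',K)=(s_\nu,s_{\nu+1},K_\nu)$ and $E=-\mathcal F(V_\nu,\lambda_\nu)$. Set
\[
V_{\nu+1}:=V_\nu+\chi_\nu v,\qquad\lambda_{\nu+1}:=\lambda_\nu+\chi_\nu\hat\lambda .
\]
This pair is admissible. By \eqref{lipA}, the remainder of $(V_{\nu+1},\Phi_\nu,\Psi_\nu,M_\nu)$ has $s_\nu$-norm at most $L_\nu\delta_\nu$ on $\cO_\nu$. Apply Lemma \ref{step} to it, and set
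\[
\Phi_{\nu+1}:=\Phi_\nu(1+\chi_\nu\phi),\qquad\Psi_{\nu+1}:=(1+\chi_\nu\psi)\Psi_\nu,\qquad M_{\nu+1}:=M_\nu+\chi_\nu M'.
\]
All five increments are at most $L_\nu\delta_\nu\leq\delta_\nu^{9/10}$.

\medskip
\noindent\textbf{Proof of $(\mathcal P2)_{\nu+1}$.} By \eqref{loss},
\[
|\Delta_m(M_{\nu+1})-\Delta_m(M_\nu)|\leq C\delta_\nu^{9/10}\leq2^{-\nu-2}\kappa(1+K_\nu)^{-\eta}.
\]
Hence $\cO_{\nu+1}\subseteq\Omega_\nu(t_\nu+2^{-\nu-2})$, and $\chi_\nu=1$ on $\cO_{\nu+1}$. On this set
\[
\mathcal F(V_{\nu+1},\lambda_{\nu+1})=(\mathcal Lv-\cR\hat\lambda-E)+\Pi\big(N(V_\nu+v)-N(V_\nu)-N'(V_\nu)v\big).
\]
By Lemma \ref{inverse} its $s_{\nu+1}$-norm is at most $L_\nu\delta_\nu^2$. Lemma \ref{step} gives the same bound for $\cE_{\nu+1}$. Finally $L_\nu\delta_\nu^2\leq\delta_\nu^{19/10}\leq\delta_{\nu+1}$.

\medskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{NM}.} By $(\mathcal P1)$ the sequence $(V_\nu,\lambda_\nu,M_\nu)$ converges on $\Xi$ to a limit $(V,\lambda,M)$ which satisfies \eqref{close}. Moreover
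\[
|\Delta_m(M)-\Delta_m(M_\nu)|\leq C\delta_\nu^{9/10}\leq\kappa(1+K_\nu)^{-\eta}.
\]
Therefore $\Xi_\infty\subseteq\cO_\nu$ for every $\nu$, and $(\mathcal P2)$ gives $\mathcal F(V,\lambda)=0$ on $\Xi_\infty$. \qed

\section{The boundary layer and the bifurcation equations}\label{secmatch}

In this section and the next, $(V,\lambda,M)$ is given by Theorem \ref{NM}. All the estimates are uniform in the driver $h$.

\subsection{The nonlinear dispersion relation}

\begin{lemma}\label{dispersion}
For $j=1,\dots,k$ we have $\lambda_j=a_j\tilde\lambda_j$, with $\|\tilde\lambda_j-d_{e_j}\|_{C^{r-1}(\Xi)}\leq C\e^{3/4}$. If $\xi\in\Xi_\infty$ and $\operatorname{Re}\tilde\lambda_j(\xi)=0$ for all $j$, then $\lambda(\xi)=0$.
\end{lemma}

\begin{proof}
Regard $\lambda_j$ as a function of $a_j$ alone. Covariance gives $(a_j\partial_{a_j}-\overline{a_j}\partial_{\overline{a_j}})\lambda_j=\lambda_j$. Hence
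\[
\frac{d}{dt}\big(t\lambda_j(ta_j)\big)=2t\,a_j\,(\partial_{a_j}\lambda_j)(ta_j).
\]
So we can take $\tilde\lambda_j:=2\int_0^1t\,(\partial_{a_j}\lambda_j)(ta_j)\,dt$. The estimate follows from \eqref{close}.

Let $\xi\in\Xi_\infty$. Multiply $\mathcal F(V,\lambda)=0$ by $\partial_{\theta_j}V=\Pi\partial_{\theta_j}V$ and take the average. The term with $\mathcal D$ vanishes because $d_\ell$ is even in $\ell$. The term with $N$ vanishes because it is a derivative. We are left with
\[
0=[\partial_{\theta_j}V\,\cR\lambda]=2\operatorname{Im}(\overline{a_j}\lambda_j)=2|a_j|^2\operatorname{Im}\tilde\lambda_j .
\]
If also $\operatorname{Re}\tilde\lambda_j=0$, then $a_j\tilde\lambda_j=0$.
\end{proof}

\subsection{The boundary layer}

For $\xi\in\Xi$ define
\[
V_n^\infty(\tau):=V(\tau\jj-n\beta),\qquad y_j^\infty:=-\frac1{\gamma^2j^2}\sum_{\jj\cdot\ell=j}(1-e^{-\ii\ell\cdot\beta})V_\ell\quad(j\neq0).
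\]
When \eqref{wave} holds, $y_j^\infty$ is the $j$-th Fourier coefficient of $Y(\tau\jj)$. For a sequence of functions $w_n(\tau)=\sum_jw_{n,j}(\xi)e^{\ii j\tau}$ and $\varsigma\in\{0,\sigma\}$, set
\[
\|w\|_{(\varsigma)}:=\sum_{|\alpha|\leq r}\sup_n\Big(e^{\varsigma n}\langle n\rangle^{-|\alpha|}\sum_j\sup_\Xi|\partial^\alpha_\xi w_{n,j}|\Big).
\]
The Leibniz rule gives $\|ww'\|_{(\varsigma)}\leq C\|w\|_{(0)}\|w'\|_{(\varsigma)}$, and \eqref{close} gives $\|V^\infty\|_{(0)}\leq C$.

\begin{lemma}\label{layer}
There are real sequences $(w_n)_{n\geq1}$ and $(u_n)_{n\geq0}$, defined for all $\xi\in\Xi$, such that $\|w\|_{(\sigma)}+\|u\|_{(\sigma)}\leq C$ and, for $n\geq1$,
\begin{equation}\label{layereq}
\gamma^2u_n''=w_n-w_{n+1},\qquad u_{n-1}-u_n=w_n+R_n,
\end{equation}
where $R_n:=N(V_n^\infty+w_n)-N(V_n^\infty)$. Moreover $u_{0,j}=h_j-y_j^\infty$ for $|j|>k$, and $\|u_{0,j}\|\leq C\e$ for $|j|\leq k$.
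\end{lemma}

\begin{proof}
Given a real sequence $(R_n)_{n\geq1}$, put $\tilde w_{n,0}:=0$ and
\[
\tilde w_{n,j}:=-\gamma^2j^2\sum_{n'>n}\frac{\sin((n'-n)\beta_j^0)}{\sin\beta_j^0}R_{n',j}\quad(j\in\K),\qquad
\tilde w_{n,j}:=-\sum_{n'\geq1}G_{n-n'}(j)R_{n',j}\quad(|j|>k).
\]
Let $w_{n,j}:=\tilde w_{n,j}$ for $|j|\leq k$. For $|j|>k$ let
\[
w_{n,j}:=\tilde w_{n,j}+(1-\mu_j)\mu_j^{n-1}\Big(h_j-y_j^\infty-\sum_{n'\geq1}(\tilde w_{n',j}+R_{n',j})\Big).
\]
A derivative of order $i$ of the sine kernel is $O((n'-n)^i)$. This kernel is summed only over $n'>n$, where $R$ decays. Together with \eqref{greendecay}, this shows that $R\mapsto w$ is an affine map with uniform bounds in $\|\cdot\|_{(\sigma)}$. By \eqref{green} and the recurrence for the sines, we have, coefficient by coefficient,
\begin{equation}\label{second}
w_{n-1}-2w_n+w_{n+1}=\gamma^2(w_n+R_n)'',\qquad n\geq2 .
\end{equation}

The map $w\mapsto R=N(V^\infty+w)-N(V^\infty)$ vanishes at $0$, and on each fixed ball of $\|\cdot\|_{(\sigma)}$ its Lipschitz constant is $O(\e)$. So the composition $w\mapsto R\mapsto w$ is a contraction of a suitable ball. Its fixed point satisfies $\|w\|_{(\sigma)}\leq C$ and $\|R\|_{(\sigma)}\leq C\e$.

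Set $u_n:=\sum_{n'>n}(w_{n'}+R_{n'})$. The second equation in \eqref{layereq} holds. By \eqref{second}, the difference $\gamma^2u_n''-(w_n-w_{n+1})$ does not depend on $n\geq1$. Each of its Fourier coefficients tends to $0$, so it vanishes. In particular $u_n\in C^2$ for $n\geq1$. The formula for $u_{0,j}$, $|j|>k$, follows from $\sum_{n\geq1}(1-\mu_j)\mu_j^{n-1}=1$. For $|j|\leq k$ the coefficient $u_{0,j}$ is linear in $R$, hence it is $O(\e)$.
\end{proof}

\subsection{The choice of the parameters}

For given $\gamma$ we determine $(a,P,\beta)$ from the equations
\begin{equation}\label{bif}
\operatorname{Re}\tilde\lambda_j=0,\qquad P+[N(V)]=0,\qquad y_j^\infty+u_{0,j}=h_j,\qquad j=1,\dots,k .
\end{equation}
They express the dispersion relation, the value $c$ of the mean spacing, and the boundary condition on the propagating harmonics. By \eqref{close} and Lemmas \ref{dispersion} and \ref{layer}, they differ by $O(\e^{3/4})$ in $C^{r-1}(\Xi)$ from the analytic equations
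\[
1-\frac{4\sin^2(\beta_j/2)}{\gamma^2j^2}=0,\qquad P=0,\qquad-\frac{1-e^{-\ii\beta_j}}{\gamma^2j^2}\,a_j=h_j .
\]
The latter have the solution $\xi^0(\gamma)$ given by $\beta=\beta^0(\gamma)$, $P=0$, $a_j=(e^{\ii\beta_j^0}-1)h_j$. Since $|h_j|\leq1/2$, for $\gamma\in J$ this point stays at a fixed distance from the boundary of $\Xi$. The Jacobian in $(\beta,P,a)$ is block triangular, and it is uniformly invertible because $\beta_j^0\in(0,\pi)$. The implicit function theorem gives a solution $\xi(\gamma)$ of \eqref{bif}, for all $\gamma\in J$, with
\begin{equation}\label{curve}
\|\xi-\xi^0\|_{C^{r-1}(J)}\leq C\e^{3/4}.
\end{equation}
We define the compact set
\[
\mathcal C_\e(h):=\{\gamma\in J:\ \xi(\gamma)\in\Xi_\infty\}.
\]

\section{Measure estimates}\label{secmeas}

In this section $\beta$, $M$ and $\Delta_m$ are evaluated at $\xi(\gamma)$.

\begin{lemma}\label{bad}
For $m\in\Gamma\setminus\{0\}$ and $0<t\leq1$ we have
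\[
|\{\gamma\in J:|\Delta_m|\leq t\}|\leq C\langle m\rangle\,t^{1/(Q^2r_0)}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb M(\gamma)$ be the operator $\phi\mapsto\widehat M\phi\widehat M^{-1}$. Its eigenvalues are the ratios $\zeta/\zeta'$. At $\xi^0(\gamma)$ we have $\Lambda_j^+=1$ and $\Lambda^-_j=e^{-2\ii\beta_j^0}$. By \eqref{close} and \eqref{curve}, $\mathbb M$ is therefore $O(\e^{3/4})$-close in $C^{r-1}(J)$ to a diagonal operator with entries $e^{\ii\ell_i\cdot\beta^0}$, $i=1,\dots,Q$. Here
\[
\ell_i=2e-2e'\qquad\text{for some }e,e'\in\{0\}\cup\{e_j:j\in\K\}.
\]
The map $e\mapsto\jj\cdot e$ is injective on this set. So $\ell_i\in\Gamma$ only if $\ell_i=0$, and consequently $m\neq\ell_i$. Since $|\ell_i|\leq4$, we get
\begin{equation}\label{separation}
|m-\ell_i|\geq|m|/5 .
\end{equation}

Cover $J$ by finitely many compact intervals, independent of $\e$, $h$ and $m$, on each of which the numbers $e^{\ii\ell_i\cdot\beta^0}$ avoid a fixed arc of the unit circle. It is enough to work on one of them. There the holomorphic functional calculus gives $\mathbb M=e^{\ii Z}$, where $Z$ is $O(\e^{3/4})$-close in $C^{r-1}$ to $\operatorname{diag}(\ell_i\cdot\beta^0+2\pi n_i)$, for some fixed integers $n_i$.

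Suppose that $|\Delta_m|\leq t$. Then one factor in \eqref{Delta} has modulus at most $t^{1/Q}$. Hence there are an eigenvalue $z$ of $Z$ and an integer $|n|\leq C|m|$ such that $|m\cdot\beta-2\pi n-z|\leq Ct^{1/Q}$. Define
\[
\varphi_{m,n}(\gamma):=\det\Big(\frac{m\cdot\beta-2\pi n-Z}{|m|}\Big).
\]
The matrix in this formula is uniformly bounded, so $|\varphi_{m,n}(\gamma)|\leq Ct^{1/Q}$.

Uniformly in $m$ and $|n|\leq C|m|$, the function $\varphi_{m,n}$ is $O(\e^{3/4})$-close in $C^{r-1}$ to
\[
\prod_{i=1}^Q\Big(\frac{m-\ell_i}{|m|}\cdot\beta^0(\gamma)-\frac{2\pi(n+n_i)}{|m|}\Big).
\]
By \eqref{separation}, the coefficients of each factor lie in a fixed compact subset of $\R^{k+1}\setminus\{0\}$. By Lemma \ref{nondeg}, a product of $Q$ factors with coefficients in this set has no zero of order greater than $Qr_0$. By compactness, the largest of its derivatives of order at most $Qr_0$ is bounded below, uniformly in $\gamma$ and in the coefficients. For small $\e$ the same holds for $\varphi_{m,n}$.

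Since $r-1=Qr_0+1$, Lemma \ref{sublevel} applies with $R=Qr_0$. It gives
\[
|\{|\varphi_{m,n}|\leq Ct^{1/Q}\}|\leq Ct^{1/(Q^2r_0)}.
\]
We conclude by summing over $n$.
\end{proof}

By Lemma \ref{bad} and the choice of $\eta$ in \eqref{constants},
\[
|J\setminus\mathcal C_\e(h)|\leq C\kappa^{1/(Q^2r_0)}\sum_{m\in\Gamma}\langle m\rangle^{-k-1}\leq C\e^{\mathtt b},\qquad\mathtt b:=\frac{\mathtt b_0}{Q^2r_0}.
\]
This is \eqref{measure}.

\medskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{main}.} Let $\gamma\in\mathcal C_\e(h)$ and $\xi=\xi(\gamma)$. By \eqref{bif} and Lemma \ref{dispersion} we have $\lambda=0$, so \eqref{modes} holds. Also $\Pi_0V=P$ and $[V+N(V)]=0$. Define
\[
Y_\ell:=-\frac{1-e^{-\ii\ell\cdot\beta}}{\gamma^2(\jj\cdot\ell)^2}V_\ell\quad(\ell\notin\Gamma),\qquad
Y_m:=\frac{N(V)_m}{e^{\ii m\cdot\beta}-1}\quad(m\in\Gamma\setminus\{0\}).
\]
The divisor $e^{\ii m\cdot\beta}-1$ is one of the factors of $\Delta_m$, so its modulus is at least $\kappa\langle m\rangle^{-\eta}/C$. Hence
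\[
\sum_{m\in\Gamma\setminus\{0\}}e^{|m|/4}|Y_m|\leq C\e\kappa^{-1}\leq C\e^{3/4}.
\]
Choose $Y_0$ so that $Y(\tau\jj)+u_0(\tau)$ has zero mean in $\tau$. Then $Y_0=O(\e^{3/4})$. The function $Y$ is real, and $(Y,V)$ solves \eqref{wave}, as one checks mode by mode. By \eqref{close} and \eqref{curve}, the wave $X:=\e Y$ satisfies \eqref{outgoing} and the first bound in \eqref{bounds}.

Now put
\[
y_n(\tau):=Y(\tau\jj-n\beta)+u_n(\tau),\qquad V_n:=V_n^\infty+w_n .
\]
Adding \eqref{wave} and \eqref{layereq} we obtain the first two equations in \eqref{system}. The Fourier coefficients of $y_0$ and $h$ agree for $|j|>k$ by Lemma \ref{layer}, for $j\in\K$ by \eqref{bif}, and for $j=0$ by the choice of $Y_0$. Thus $x_n(t)=cn+\e y_n(\gamma t)$ solves \eqref{lattice}-\eqref{driver}. The second bound in \eqref{bounds} follows from $\|u\|_{(\sigma)}\leq C$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{density}.} Up to a countable set, $(0,1)$ is a countable union of compact intervals $J\subset I_k$, $k\geq2$. Fix one of them. Let $\mathcal Z\subseteq(0,\e_0]\times J$ be the set of pairs $(\e,\gamma)$ for which there is an outgoing solution satisfying \eqref{bounds}.

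This set is relatively closed, hence measurable. Indeed, along a convergent sequence of pairs, the vectors $\beta$ are bounded and the functions $X$ are bounded in an analytic norm. By \eqref{lattice}, each function $\tau\mapsto x_n(\tau/\gamma)$, $n\geq1$, is bounded in $C^2$. A diagonal subsequence converges, and the equations and inequalities pass to the limit.

Let $B_i(\gamma):=2^i\,|\{\e\in(2^{-i-1},2^{-i}]:(\e,\gamma)\notin\mathcal Z\}|$. By \eqref{measure} and Fubini's theorem, $\int_JB_i\,d\gamma\leq C2^{-\mathtt bi}$ for large $i$. These bounds are summable, so $B_i(\gamma)\to0$ for almost every $\gamma$. This gives density one. \qed

\section{Resonant frequencies}\label{secres}

\begin{lemma}\label{exist}
There is a resonant frequency in $I_5$, and in $I_k$ for every large $k$.
\end{lemma}

\begin{proof}
We show that the difference of the two sides of \eqref{resonance} has opposite signs at the endpoints of $I_k$. For $k=5$ take $(p,q)=(3,5)$. Then
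\[
2\arcsin\tfrac12+\arcsin\tfrac16>\tfrac\pi3>\arcsin\tfrac56,\qquad2\arcsin\tfrac35+\arcsin\tfrac15<\tfrac\pi2 .
\]
The last inequality holds because $\cos(2\arcsin\frac35)=\frac7{25}>\frac15$.

For large $k$ take $q=k$. The function $H(x):=2\arcsin x+\arcsin(2x-1)$ is increasing and smooth on $[\frac12,\frac34]$, and $H(\frac12)<\frac\pi2<H(\frac34)$. Let $p$ be the largest integer with $H(p/k)<\pi/2$. At $\gamma=2/k$ the left hand side of \eqref{resonance} is smaller than $\pi=\beta_k^0$. At $\gamma=2/(k+1)$ it equals $\pi-O(1/k)$, while $\beta_k^0\leq\pi-k^{-1/2}$.
\end{proof}

At a resonant frequency, the outgoing harmonics $p$ and $q$ force an \emph{incoming} wave in the harmonic $2p-q$. The strength of this interaction turns out to be proportional to $F'F'''-(F'')^2$. This quantity is familiar as the distance of a Fermi-Pasta-Ulam chain from the Toda lattice, see for instance \cite{BCP}. We need two identities.

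\begin{lemma}\label{trig}
Let $\sin\alpha_i\neq0$, and set
\[
d(\alpha_1,\alpha_2):=1-\frac{\sin^2(\alpha_1+\alpha_2)}{(\sin\alpha_1+\sin\alpha_2)^2}
\]
whenever the denominator does not vanish. Then $d(\alpha_1,\alpha_2)\neq0$. If moreover
\begin{equation}\label{branch}
\sin\alpha_1+\sin\alpha_2+\sin\alpha_3+\sin(\alpha_1+\alpha_2+\alpha_3)=0
\end{equation}
and the three numbers $d(\alpha_i,\alpha_{i'})$, $i<i'$, are defined, then the sum of their reciprocals is $2$.
\end{lemma}

\begin{proof}
Let $t_i:=\tan(\alpha_i/2)$. We have
\[
d(\alpha_1,\alpha_2)=1-\frac{\cos^2\frac{\alpha_1+\alpha_2}2}{\cos^2\frac{\alpha_1-\alpha_2}2}=\frac{4t_1t_2}{(1+t_1t_2)^2}\neq0 .
\]
Let $\mathsf s_1,\mathsf s_2,\mathsf s_3$ be the elementary symmetric functions of $t_1,t_2,t_3$. The sum of the reciprocals equals $\frac32+\frac14(\mathsf s_2+\mathsf s_1/\mathsf s_3)$. Moreover
\[
\sum_i\sin\alpha_i=\frac{2(\mathsf s_1+\mathsf s_1\mathsf s_2-3\mathsf s_3+\mathsf s_2\mathsf s_3)}{\prod_i(1+t_i^2)},\qquad
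\sin\sum_i\alpha_i=\frac{2(\mathsf s_1-\mathsf s_3)(1-\mathsf s_2)}{\prod_i(1+t_i^2)} .
\]
So \eqref{branch} reads $\mathsf s_1+\mathsf s_2\mathsf s_3=2\mathsf s_3$, and the sum is $2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{obstruction}.} Suppose that outgoing solutions exist along a sequence $\e\to0$, with $|\gamma-\gamma_*|\leq\e^2$. Let $(X,\beta)$ be the corresponding waves. Put $Y:=X/\e$ and $V:=\e^{-1}f(\e(\cS-1)Y)$. These functions have absolutely convergent Fourier series, and they satisfy \eqref{wave} and \eqref{modes}. Let $a_j:=V_{e_j}$ and $W:=V-\cR a$. By \eqref{outgoing},
\[
\sum_\ell|W_\ell|\leq C\e^{2/3},\qquad a_j\to(e^{\ii\beta_j^*}-1)h_j,\qquad\beta\to\beta^*:=\beta^0(\gamma_*).
\]
In particular $a_p$ and $a_q$ stay away from zero. For $\ell\notin\Gamma$, equation \eqref{modes} gives
\begin{equation}\label{expansion}
d_\ell V_\ell+\e g_2(V^2)_\ell+\e^2g_3(V^3)_\ell=O(\e^3).
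\end{equation}
We shall evaluate \eqref{expansion} at $\ell_*:=2e_p-e_q$. Let $j_*:=2p-q$. Then $\jj\cdot\ell_*=j_*$ and, by \eqref{resonance}, $\ell_*\cdot\beta^*=-\beta^*_{j_*}$.

\medskip
\noindent\textbf{The linear term.} The function $(\cR a)^2$ contains only modes with $|\ell|\in\{0,2\}$. So \eqref{expansion} gives $d_{e_j}a_j=O(\e^{5/3})$. For $j=p,q$ it follows that $\beta_j-\beta_j^0(\gamma)=O(\e^{5/3})$, and hence $\beta_j-\beta_j^*=O(\e^{5/3})$. The divisor $d_{\ell_*}$ depends only on $\beta_p,\beta_q,\gamma$, and it vanishes at $(\beta^*,\gamma_*)$. Therefore
\begin{equation}\label{linterm}
d_{\ell_*}V_{\ell_*}=d_{\ell_*}W_{\ell_*}=O(\e^{7/3}).
\end{equation}

\noindent\textbf{The quadratic term.} We have
\[
(V^2)_{\ell_*}=2\sum_{j\in\K}a_jW_{\ell_*-e_j}+O(\e^{4/3}).
\]
Let $\ell=\ell_*-e_j$. If $j=j_*$, then $\ell\in\Gamma$ and $\ell\cdot\beta\to-2\beta^*_{j_*}\notin2\pi\Z$. So $W_\ell=0$ for small $\e$, by the first equation in \eqref{wave}. If $j\neq j_*$, then $d_\ell$ tends to $d(\pi-\beta^*_{j_*}/2,\,-\beta^*_j/2)$, which is not zero by Lemma \ref{trig}. In this case \eqref{expansion} gives
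\[
W_\ell=-\e g_2\,d_\ell^{-1}\big((\cR a)^2\big)_\ell+O(\e^{5/3}).
\]
We have $|\ell|=4$ unless $j=p$ or $j=-q$. In these two cases $((\cR a)^2)_\ell$ equals $2a_p\overline{a_q}$ and $a_p^2$ respectively. Thus
\[
(V^2)_{\ell_*}=-2\e g_2\,a_p^2\overline{a_q}\Big(\frac2{d_{e_p-e_q}}+\frac1{d_{2e_p}}\Big)+O(\e^{4/3}).
\]
The angles $\alpha_1=\alpha_2=\beta_p^*/2$, $\alpha_3=-\beta_q^*/2$ satisfy \eqref{branch}, because $\sum\sin\alpha_i=j_*\gamma_*/2$ and $\sum\alpha_i=-\beta^*_{j_*}/2$. By Lemma \ref{trig} the expression in parentheses tends to $2$. Hence
\begin{equation}\label{quadterm}
(V^2)_{\ell_*}=-4\e g_2\,a_p^2\overline{a_q}+o(\e).
\end{equation}

\noindent\textbf{Conclusion.} Finally $(V^3)_{\ell_*}=3a_p^2\overline{a_q}+o(1)$. Inserting this, \eqref{linterm} and \eqref{quadterm} in \eqref{expansion}, and dividing by $\e^2$, we find
\[
(3g_3-4g_2^2)\,a_p^2\overline{a_q}=o(1).
\]
Therefore $3g_3=4g_2^2$. On the other hand $g_2=-F''/2$ and $g_3=(F'')^2/2-F'''/6$, with the derivatives taken at $-c$. Since $F'(-c)=1$, this gives
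\[
3g_3-4g_2^2=\tfrac12\big((F'')^2-F'F'''\big)\neq0,
\]
a contradiction. \qed

\end{document}
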